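\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\IPS}{\mathsf{IPS}}
\newcommand{\lbIPS}{\mathsf{IPS}_{\mathsf{LIN}'}}
\newcommand{\ml}{\operatorname{ml}}
\newcommand{\relrk}{\operatorname{relrk}}

\title{A Short Proof of Lower Bounds against\\ Constant-depth Multilinear IPS in Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbaz, Govindasamy, Lu and Tzameret (2025) showed that over fields of fixed characteristic $p\ge5$, the knapsack mod $p$ instance has no small constant-depth multilinear refutation in the Ideal Proof System ($\IPS$). Their proof combines a degree bound and an induction on leading monomials with the set-multilinearization theorem of Forbes (CCC'24) and the formula lower bound of Bhargav, Dutta and Saxena (MFCS'22).

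We give a short proof that invokes none of these results. The set-multilinear coefficients of a refutation can be written down exactly, which shows that their matrix has full rank. In the other direction, the Leibniz rule and the Frobenius map give an identity for product gates, and a single induction on the circuit then bounds the rank. The only fact quoted without proof is the textbook estimate for continued fractions.

We obtain the stated quantitative bound for the whole range of depths $\Delta$, and remove a factor $1/\Delta$ from its exponent.
\end{abstract}

\section{Introduction}

This note gives a self-contained proof of the main theorem of Elbaz, Govindasamy, Lu and Tzameret \cite{EGLT25}, including the circuit lower bound on which that theorem rests.

\subsection{Ideal Proof System}

An algebraic refutation shows that polynomial equations have no Boolean solution by deriving $1$ from them and from the Boolean axioms $x_i^2-x_i$. In the Ideal Proof System of Grochow and Pitassi \cite{GP18}, the derivation is one algebraic circuit. We study the fragment called constant-depth multilinear $\lbIPS$ (Definition~\ref{def:ips}), where the coefficient of each non-Boolean axiom must be a multilinear polynomial.

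\paragraph{Methods and earlier results.}
Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} observed that such a refutation of a single equation $\phi=0$ computes $1/\phi$ on the Boolean cube. This is the \emph{functional lower bound} method. Govindasamy, Hakoniemi and Tzameret \cite{GHT22} applied it at constant depth in characteristic $0$. They built a knapsack polynomial whose inverse has large \emph{relative rank}, the measure behind the circuit lower bounds of Limaye, Srinivasan and Tavenas \cite{LST21}. Hakoniemi, Limaye and Tzameret \cite{HLT24} relaxed multilinearity to small individual degree. More recently, Behera, Hansen, Limaye and Srinivasan \cite{BHLS26} separated several fragments of $\IPS$ in characteristic $0$, and noted that the inverse of a lifted subset-sum instance encodes the clique polynomial.

\subsection{IPS over Finite Fields}

Positive characteristic matters because constant-depth $\IPS$ over $\F_p$ simulates $\mathsf{AC}^0[p]$-Frege \cite{GP18}. After Forbes \cite{For24} extended \cite{LST21} to all fields, two works carried \cite{GHT22} over to this setting. Behera, Limaye, Ramanathan and Srinivasan \cite{BLRS25} treated fields whose size grows with the instance. The theorem of \cite{EGLT25} covers every field of fixed characteristic $p\ge5$, and in particular fixed finite fields.

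\subsection{Our Results}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Fix a field of characteristic $p\ge5$. Multilinear $\lbIPS$ refutations of the knapsack mod $p$ instance $\ks_{w,p}$ cannot have both constant depth and polynomial size.
\end{theorem}

Like the earlier proofs, ours compares two estimates for the relative rank of $1/\ks_{w,p}$. Both become simpler.

\paragraph{The rank is large.}
The route in \cite{EGLT25} starts from the subset-sum degree bound of \cite{FSTW21}, extends it to composed instances, and then tracks leading monomials through an induction on submonomials. We look at one entry of the coefficient matrix at a time. It is a nonzero constant if the row label is a prefix of the column label, and zero otherwise (Lemma~\ref{lem:rank}). In other words, the set-multilinear part of the inverse is a multiple of the word polynomial of \cite{LST21}.

\paragraph{Small circuits have small rank.}
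Here \cite{EGLT25} makes the circuit set-multilinear by \cite{For24}, unfolds it into a formula, and quotes the bound of Bhargav, Dutta and Saxena \cite{BDS22}. We need neither conversion. In characteristic $p$, if $g(0)=1$ then $g^{p-1}$ acts as an inverse of $g$ on multilinear terms. A logarithmic derivative therefore expresses any product gate through pieces with only $p$ factors (Lemma~\ref{lem:product}). It follows by induction that the set-multilinear part of the output lies in an ideal with few generators, all of small rank.

Several ideas in this half are borrowed. The case distinction between one large part and many small parts is that of \cite{LST21}. Lemma~\ref{lem:alphabet} recasts the choice of set sizes in \cite{BDS22} as a continued fraction, with room for a factor $p$. Lemma~\ref{lem:product} is a multilinear Newton identity. Newton's identities were applied to product gates in \cite{SW01,LST21}, and \cite{For24} uses the closely related Binet--Minc identity. Orzel \cite{Orz25} combined Newton's identities with the Frobenius map to bound the top fan-in of border depth-$3$ circuits. What we add is that the bound of $p$ factors lets the rank argument run directly on a general circuit, with one step for each layer of products.

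\paragraph{The parameters.}
For product-depth $\Delta$, the bound stated in \cite{EGLT25} is $n^{\Omega(\lambda/\Delta)}$, where $\lambda\approx(\log n)^{1/G(\Delta)}$ and $G$ grows like the Fibonacci numbers. Set-multilinearization doubles the product-depth, so the argument written in \cite[Section~3.5]{EGLT25} appears to support only $G(2\Delta)$ in place of $G(\Delta)$. Our proof has no doubling and gives $n^{\Omega(\lambda)}$ with the stated $\lambda$. The implied constant depends on the fixed prime $p$, as does the exponent in the size of the instance. A closing comment obtains the $G(2\Delta)$ bound with constants independent of $p$.

\section{Preliminaries}

\subsection{Algebraic Circuits and Proofs}

Circuits have variables and scalars as inputs. Their gates have unbounded fan-in and compute linear combinations or products. \emph{Size} counts nodes, and the \emph{product-depth} of a node is the largest number of product gates on a path ending at it. We use the same letter for a node and its polynomial. Every function on the Boolean cube agrees with exactly one multilinear polynomial, and $\ml(g)$ is the one that agrees with $g$. Logarithms are to base $2$.

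\begin{definition}[\cite{GP18,FSTW21,GHT22}]\label{def:ips}
An \emph{$\IPS$ refutation} of $\phi(\bar x)=0$ is a circuit $C(\bar x,z_0,\bar z)$ satisfying the polynomial identities
\[
C(\bar x,0,\bar 0)=0,\qquad C(\bar x,\phi(\bar x),\bar x^2-\bar x)=1 .
\]
It is a \emph{multilinear $\lbIPS$} refutation if it has degree at most $1$ in $z_0$ and the polynomial $C(\bar x,z_0,\bar 0)$ is multilinear. The internal gates are unrestricted.
\end{definition}

\subsection{Set-Multilinear Monomials over a Word}

A \emph{word} is a sequence $w=(w_1,\dots,w_d)$ of nonzero integers. Let $P_w$ and $N_w$ be the sets of indices of its positive and negative letters. For $S\subseteq[d]$, put
\[
w_S=\sum_{i\in S}w_i,\qquad u(S)=|S\cap P_w|.
\]
The variables come in disjoint blocks $X_1,\dots,X_d$ with $|X_i|=2^{|w_i|}$. A monomial is \emph{set-multilinear over $S$} if it is a product of one variable from each $X_i$ with $i\in S$. For any polynomial $g$, let $g_S$ be the sum of its terms that are set-multilinear over $S$. Thus $g_\emptyset=g(0)$, and
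\begin{equation}\label{eq:conv}
(gh)_S=\sum_{T\subseteq S}g_T\,h_{S\setminus T}.
\end{equation}

\subsection{Relative Rank}

Suppose $g=g_S$. Arrange its coefficients in a matrix $M_w(g)$, with a row for each set-multilinear monomial over $S\cap P_w$ and a column for each one over $S\cap N_w$. The \emph{relative rank} $\relrk(g)$ is the rank of this matrix divided by the square root of its number of entries.

\begin{fact}[\cite{LST21}]\label{fact:relrk}
Relative rank is subadditive for polynomials over the same set $S$, and multiplicative for polynomials over disjoint sets. Moreover, $\relrk(g_S)\le2^{-|w_S|/2}\le1$.
\end{fact}

Indeed, sums give sums of matrices, products give Kronecker products, and the rank of a matrix is at most its smaller dimension.

\subsection{Continued Fractions}

\begin{fact}[{\cite[Chapter~I]{Khi64}}]\label{fact:cf}
Let $\alpha=[0;a_1,\dots,a_N]$ with positive integers $a_i$. Put $Q_0=1$, $Q_1=a_1$ and $Q_{m+1}=a_{m+1}Q_m+Q_{m-1}$. Then the convergent $\gamma_m=[0;a_1,\dots,a_m]$ has denominator $Q_m$ in lowest terms, and
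\[
\frac1{2Q_mQ_{m+1}}\le|\alpha-\gamma_m|\le\frac1{Q_mQ_{m+1}}\qquad(1\le m<N).
\]
\end{fact}

\section{Lower Bounds for Constant-depth Multilinear IPS}

\subsection{Notation for Knapsack}

The notation comes from \cite{GHT22,EGLT25}. Give the indices $i\in P_w$, in order, consecutive integer intervals $A_i$ of length $w_i$, starting from $1$. Give the indices $j\in N_w$ consecutive intervals $B_j$ of length $|w_j|$, again starting from $1$. Name the variables by binary strings on these intervals:
\[
X_i=\{x^{(i)}_\sigma:\sigma\in\{0,1\}^{A_i}\},\qquad
X_j=\{y^{(j)}_\tau:\tau\in\{0,1\}^{B_j}\}.
\]
Write $i\sim j$ if $A_i$ meets $B_j$. Two strings \emph{agree} if they coincide wherever both are defined. The word is \textbf{balanced} if every interval meets an interval of the opposite sign. A partition of $P_w$ is \textbf{scattered} if no $B_j$ meets the intervals of two indices in the same part.

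In the next two subsections we assume $w_{P_w}\le|w_{N_w}|$. In the other case the instance is defined with the signs exchanged, which only transposes $M_w$.

\subsection{Hard Instance: Knapsack mod $p$}

Let $\F$ have characteristic $p$. Take a scattered partition of $P_w$ into $r<p$ nonempty parts $P^{(1)},\dots,P^{(r)}$, and take $\beta\in\F\setminus\{0,\dots,r\}$. The instance of \cite{EGLT25} is
\[
\ks_{w,p}=\sum_{l=1}^r\ \prod_{i\in P^{(l)}}\ks^{(i)}_{w,p}-\beta,
\]
where
\[
\ks^{(i)}_{w,p}=1-\ml\bigg(\Big(\sum_{\sigma}x^{(i)}_\sigma f^{(i)}_\sigma\Big)^{p-1}\bigg),
\qquad
f^{(i)}_\sigma=\prod_{j\sim i}\Big(1-\prod_{\tau\text{ agrees with }\sigma}\big(1-y^{(j)}_\tau\big)\Big).
\]

\noindent\textbf{Comment} (the condition on $\beta$):
On the Boolean cube, each of the $r$ products is $0$ or $1$ by Fermat's little theorem. When all $y$-variables are $1$, the $x$-variables can set these products independently. So the condition on $\beta$ says exactly that $\ks_{w,p}=0$ has no Boolean solution.

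\subsection{Rank Lower Bound}

From now on, $f$ is the multilinear polynomial that equals $1/\ks_{w,p}$ on the Boolean cube. Concatenating subscripts labels the rows of $M_w(f_{[d]})$ by the binary strings of length $w_{P_w}$, and its columns by those of length $|w_{N_w}|$.

\begin{lemma}\label{lem:rank}
If $w$ is balanced, the $(\sigma,\tau)$ entry of $M_w(f_{[d]})$ is nonzero exactly when $\sigma$ is a prefix of $\tau$. Hence the matrix has full rank, and $\relrk(f_{[d]})=2^{-|w_{[d]}|/2}$.
\end{lemma}

\begin{proof}
Write the monomial labelled $(\sigma,\tau)$ as $m=\prod_ix_i\prod_jy_j$, where $x_i=x^{(i)}_{\sigma_i}$ and $y_j=y^{(j)}_{\tau_j}$. Set all other variables to $0$, which preserves the coefficient of $m$. On Boolean inputs we now have
\[
\ks^{(i)}_{w,p}=
\begin{cases}
1-x_i\prod_{j\sim i}y_j&\text{if $\sigma_i$ agrees with $\tau$},\\
1&\text{otherwise.}
\end{cases}
\]
If $\sigma$ is not a prefix of $\tau$, the second case occurs for some $i$. Then the restricted $f$ does not depend on $x_i$, and the coefficient is $0$.

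Otherwise the restricted $f$ is $\ml(\varphi(e_1,\dots,e_r))$, where
\[
e_l=\prod_{i\in P^{(l)}}\Big(1-x_i\prod_{j\sim i}y_j\Big)
\]
and $\varphi(z_1,\dots,z_r)$ is the multilinear polynomial equal to $1/(z_1+\dots+z_r-\beta)$ on $\{0,1\}^r$. A term that contains every $x_i$ must come from $e_1\cdots e_r$, and this product has just one such term. Since $w$ is balanced, that term also contains every $y_j$, so it multilinearizes to $\pm m$.

Up to sign, the entry is therefore the coefficient of $z_1\cdots z_r$ in $\varphi$. This is the $r$-th forward difference of $1/(z-\beta)$ at $z=0$. By induction on $r$ (compare \cite[Subclaim~B.2]{FSTW21}) it equals
\[
\frac{(-1)^r\,r!}{(0-\beta)(1-\beta)\cdots(r-\beta)},
\]
which is nonzero because $r<p$. Thus the rows are nonzero and have disjoint supports, so they are linearly independent.
\end{proof}

\subsection{IPS Lower Bound}

Let $G(0)=0$, $G(1)=1$ and $G(i)=G(i-1)+G(i-2)+1$, so that $G(i)+1$ runs through the Fibonacci numbers $1,2,3,5,\dots$. As in \cite{EGLT25}, put
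\[
d=\lfloor(\log n)/4\rfloor,\qquad\lambda=\lfloor d^{1/G(\Delta)}\rfloor .
\]
In that paper, $w$ is a balanced word over an alphabet $\{\alpha k,-k\}$ whose existence is asserted in the course of the proof. We put this quantifier in the statement, with the same ranges for $\alpha$ and $k$.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic $p\ge5$, let $n$ be sufficiently large in terms of $p$, and let $1\le\Delta\le(\log\log\log n)/4$. There are an integer $k\in[\lfloor\log n\rfloor/2,\lfloor\log n\rfloor]$ and a rational $\alpha\in[1/2,1)$, with $\alpha k\in\Z$, such that the following holds. Balanced words $w\in\{\alpha k,-k\}^d$ exist, and for each of them, every multilinear $\lbIPS$ refutation of $\ks_{w,p}$ over $\F$ with product-depth at most $\Delta$ has size at least
\[
n^{\lambda/(64p^2)}.
\]
In particular, its size is at least $n^{\Omega(\lambda/\Delta)}$.
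\end{theorem}

We derive this from the corresponding statement about circuits.

\begin{theorem}\label{thm:circuit}
Theorem~\ref{thm:main} holds with circuits computing $f$ in place of refutations of $\ks_{w,p}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:circuit}]
This is the functional method of \cite{FSTW21}. Let $\bar x$ list all the variables of the instance, and let $C$ be a refutation. Then $C(\bar x,z_0,\bar0)=z_0\,g(\bar x)$ with $g$ multilinear. At Boolean points, the second identity of Definition~\ref{def:ips} reads $g\cdot\ks_{w,p}=1$. So $g=f$, and the circuit $C(\bar x,1,\bar0)$ computes $f$.
\end{proof}

Theorem~\ref{thm:circuit} needs two lemmas. The first describes a product gate of any fan-in.

\begin{lemma}\label{lem:product}
Over a field of characteristic $p$, let $g=\prod_jg_j$, where every $g_j(0)\ne0$. There are polynomials $H_T$, for $\emptyset\ne T\subseteq[d]$, such that for all $S\subseteq[d]$,
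\begin{equation}\label{eq:product}
g_S=g(0)\sum_{\pi\text{ a partition of }S}\ \prod_{T\in\pi}H_T .
\end{equation}
Each $H_T$ is a linear combination of products $(g_j)_{T_1}\cdots(g_j)_{T_p}$ with $T=T_1\sqcup\dots\sqcup T_p$, where the $T_l$ may be empty.
\end{lemma}

\begin{proof}
Rescale so that every $g_j(0)=1$. Consider the derivation $D_i=\sum_{x\in X_i}x\,\partial/\partial x$. For any $h$, the part $(D_ih)_S$ equals $h_S$ if $i\in S$, and is $0$ otherwise. Define
\[
h_i=\sum_jg_j^{p-1}D_ig_j,\qquad H_T=(h_{\min T})_T .
\]
By \eqref{eq:conv}, $H_T$ has the required form, and $(h_i)_T=0$ unless $i\in T$. Now
\[
h_i\,g=\sum_jg_j^p\cdot D_ig_j\cdot\prod_{l\ne j}g_l .
\]
Every nonconstant monomial of $g_j^p$ is a $p$-th power, so replacing $g_j^p$ by $1$ changes no multilinear term. By the Leibniz rule, what remains is $D_ig$. For nonempty $S$ and $i=\min S$, this gives
\[
g_S=(D_ig)_S=(h_i\,g)_S=\sum_{T:\ i\in T\subseteq S}H_T\,g_{S\setminus T}.
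\]
Induction on $|S|$ yields \eqref{eq:product}.
\end{proof}

The second lemma chooses the alphabet so that short subwords have sums far from zero. It does not need $p$ to be prime.

\begin{lemma}\label{lem:alphabet}
Let $p,\Delta,d$ be positive integers with $\lambda=\lfloor d^{1/G(\Delta)}\rfloor\ge8p$, and put $\mu=\lambda/(16p^2)$. There are a rational $\alpha\in(1/2,1)$ with reduced denominator $k\in(3d,4d]$, and numbers $1=t_0\le\dots\le t_\Delta<d/2$, with the following property. Let $w\in\{\alpha k,-k\}^d$ and $1\le\delta\le\Delta$. If $u(S)>t_\delta$ and $\pi$ partitions $S$ into sets $T$ with $u(T)\le p\,t_{\delta-1}$, then
\begin{equation}\label{eq:skew}
\sum_{T\in\pi}|w_T|\ge k\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\lfloor\lambda/(2p)\rfloor-1\ge\lambda/(4p)$, and define
\[
q_0=1,\qquad q_1=2p,\qquad q_{m+1}=Mq_{m-1}q_m+q_{m-1},\qquad t_m=\frac{q_{m+1}}{2p}.
\]
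We have $q_{m+1}<(M+1)q_{m-1}q_m$ and $(M+1)q_1\le\lambda$. So $q_2<\lambda$, $q_3<\lambda^2$, and inductively $q_{m+1}<\lambda^{G(m)}$ for all $m\ge1$. In particular $q_{\Delta+1}<d$. Hence $t_\Delta<d/2$, and some positive integer $b$ puts $k=bq_{\Delta+1}+q_\Delta$ in $(3d,4d]$. Take
\[
\alpha=[0;\,1,\ 2p-1,\ Mq_0,\dots,Mq_{\Delta-1},\ b]\in(1/2,1).
\]
By Fact~\ref{fact:cf}, its convergents $\gamma_1,\gamma_2,\dots$ have denominators $q_0,q_1,\dots,q_{\Delta+1},k$.

Put $\varepsilon=1/(q_{\delta-1}q_\delta)$, so that $\varepsilon/2\le|\alpha-\gamma_\delta|\le\varepsilon$. Consider a fraction $v/u$ with $1\le u\le p\,t_{\delta-1}=q_\delta/2$. It either equals $\gamma_\delta$ or differs from it by at least $1/(uq_{\delta-1})\ge2\varepsilon$. In both cases,
\[
\Big|\alpha-\frac vu\Big|\ge\frac\varepsilon2\ge\frac M{2q_{\delta+1}}=\frac M{4p\,t_\delta}\ge\frac\mu{t_\delta}.
\]
Since $w_T=k\,(u(T)\alpha-|T\cap N_w|)$, each $T\in\pi$ satisfies $|w_T|\ge k\mu\,u(T)/t_\delta$. (This is trivial if $u(T)=0$.) Summing over $T$ proves \eqref{eq:skew}.
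\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
\emph{The word.}
Since $G(\Delta)\le G(2\Delta)\le4^\Delta\le\sqrt{\log\log n}$, we have $\lambda/\log d\to\infty$ uniformly in $\Delta$. So Lemma~\ref{lem:alphabet} applies for large $n$, and its $\alpha$ and $k$ lie in the required ranges.

To build a balanced word, append $\alpha k$ when the sum so far is at most $0$, and $-k$ otherwise. No nonempty prefix sums to $0$, because $\alpha$ has denominator $k>d$. So every interval after the first begins inside an interval of the opposite sign, and the first meets the second.

Now let $w$ be any balanced word in $\{\alpha k,-k\}^d$. The last interval on the longer side meets the shorter side, so $|w_{[d]}|<k$. As $\alpha<1$, this forces $|N_w|\le|P_w|$, and therefore $u([d])\ge d/2>t_\Delta$.

\medskip\noindent\emph{The circuit.}
Take a circuit for $f$ of size $s$ and product-depth at most $\Delta$. On each wire entering a product gate, add a fresh indeterminate to the value carried, and adjoin these indeterminates to the field. Every factor of every product gate now has a nonzero constant term. The new output $f'$ specializes to $f$ when the indeterminates are set to $0$, so $\relrk(f_{[d]})\le\relrk(f'_{[d]})$.

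Call a family $\pi$ of disjoint nonempty subsets of $[d]$ \emph{skewed} if it satisfies \eqref{eq:skew}. For each product gate and each skewed $\pi$, form the product $\prod_{T\in\pi}H_T$ of that gate's polynomials from Lemma~\ref{lem:product}. Let $I$ be the ideal that these products generate. By Fact~\ref{fact:relrk}, each generator has relative rank at most $2^{-k\mu/2}$. There are at most $s(d+1)^d$ generators, since $\pi$ is determined by sending each index to the least element of its part, or to $0$ if it is in no part.

\begin{claim}\label{claim}
If a node $g$ has product-depth at most $\delta\le\Delta$ and $u(S)>t_\delta$, then $g_S\in I$.
\end{claim}

\begin{proof}[Proof of claim]
We use induction along the circuit. At an input, $g_S=0$ because $|S|>t_0=1$. At a sum gate, the claim follows by linearity. At a product gate $g=\prod_jg_j$, consider the term of \eqref{eq:product} indexed by $\pi$.

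If every part has $u(T)\le p\,t_{\delta-1}$, then $\pi$ is skewed by Lemma~\ref{lem:alphabet}, and the term is a generator. Otherwise some part has $u(T)>p\,t_{\delta-1}$. Then every product $(g_j)_{T_1}\cdots(g_j)_{T_p}$ in $H_T$ has a factor with $u(T_l)>t_{\delta-1}$. As $g_j$ has product-depth at most $\delta-1$, that factor lies in $I$. So $H_T\in I$, and again the term lies in $I$.
\end{proof}

By the claim, $f'_{[d]}=\sum_EE\cdot R_E$ for some polynomials $R_E$, where $E$ ranges over the generators. If $E$ is set-multilinear over $S$, then \eqref{eq:conv} lets us replace $R_E$ by $(R_E)_{[d]\setminus S}$, which has relative rank at most $1$. Lemma~\ref{lem:rank} and Fact~\ref{fact:relrk} now give
\[
2^{-k/2}\le\relrk(f_{[d]})\le\relrk(f'_{[d]})\le s\,(d+1)^d\,2^{-k\mu/2}.
\]
Finally, $\mu/\log d\to\infty$ and $k>3d=(3/4-o(1))\log n$. For large $n$ we conclude that
\[
\log s\ge(1-o(1))\frac{k\mu}2\ge\frac{\mu\log n}4=\frac{\lambda\log n}{64p^2}.\qedhere
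\]
\end{proof}

\noindent\textbf{Comment} (the instance exists and is small):
The interval lengths are within a factor $2$ of each other, so each interval meets at most three consecutive intervals of the opposite sign. As in \cite{EGLT25}, numbering the indices of one sign in order and grouping them modulo $3$ gives a scattered partition with $r\le3$. For $p\ge5$ one may then take $\beta=-1$. It is shown in \cite[Section~3.2]{EGLT25} that $\ks_{w,p}$ has a multilinear formula of product-depth $3$ and size $n^{O(p)}$. The lower bound uses neither this formula nor the fact that the partition is scattered.

\medskip
\noindent\textbf{Comment} (growing characteristic):
The same proof gives the bound $n^{\lambda'/64}$ with $\lambda'=\lfloor d^{1/G(2\Delta)}\rfloor$, for all $p\ge5$ and all $n$ above an absolute constant. Apply Lemma~\ref{lem:alphabet} with $(1,2\Delta)$ in place of $(p,\Delta)$, so that $\mu=\lambda'/16$. Add to $I$ the generators $\prod_{T\in\pi}g_T$, for every node $g$ and skewed $\pi$. Adding a scalar on a wire does not affect parts over nonempty sets, so there are at most $2s(d+1)^d$ generators in all.

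Claim~\ref{claim} now holds with $t_{2\delta}$ in place of $t_\delta$. Indeed, if $\pi$ is not skewed, some part has $u(T)>t_{2\delta-1}$. Consider a product $(g_j)_{T_1}\cdots(g_j)_{T_p}$ in $H_T$. Either some $u(T_l)>t_{2\delta-2}$ and induction applies, or the nonempty $T_l$ form a skewed family and the product is a multiple of a new generator. The final estimate absorbs the extra factor $2$.

\end{document}
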